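\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hcb}{H_{\mathrm{cb}}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\HB}{H_{\calB}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nonN}{\mathsf{non}(\mathscr{N})}
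\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Everywhere defined Borel cocycles]{Everywhere defined Borel cocycles\\ in bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the continuous bounded cohomology of a reductive group over a local field is computed, in all degrees, by the bounded invariant Borel functions on powers of its Furstenberg boundary, no null set being neglected.
Each invariant $\bL^\infty$ cocycle thus has a Borel version that is invariant and closed at every point, and the boundary map formula of Burger and Iozzi applies to every class.
The corresponding statement fails in degree 2 for every non elementary hyperbolic group.
We also answer Monod's question whether bounded measurable functions on an amenable space form a relatively injective module.
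The answer is negative in general, and undecidable in ZFC for an irrational rotation.
\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Many rigidity arguments evaluate a bounded cocycle along a boundary map.
Let $G$ be a connected semisimple Lie group with finite center and let $X=G/P$ be its Furstenberg boundary.
By a theorem of {\sc M. Burger} and {\sc N. Monod} \cite{BM}, the continuous bounded cohomology $\Hcb^n(G)$ is computed by the spaces $\bL^\infty(X^{n+1})^G$.
Their members are classes of functions modulo null sets, whereas the image of a boundary map, a limit curve for instance, is typically null.
The two cannot be composed.

For this reason {\sc M. Burger} and {\sc A. Iozzi} \cite{BI} consider bounded Borel functions on $X^{n+1}$ that are invariant and satisfy the cocycle identity at {\it every} point.
We call these {\it strict Borel cocycles} and we write $\HB^n(G,X)$ for the corresponding cohomology.
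They construct a natural map
\begin{equation}
\label{eq.kappa}
\kappa : \HB^n(G,X) \to \Hcb^n(G)
\end{equation}
and show that the pull-back of a class $\kappa[c]$ by a representation is obtained by composing $c$ with a boundary map.
The existence of $c$ is a hypothesis in their formula, and also in its extension to measurable cocycles by {\sc M. Moraschini} and {\sc A. Savini} \cite{MS}.
The problem is whether this hypothesis is always met.
The following is known.
\begin{enumerate}
\item Strict Borel cocycles have been built by hand for particular classes. Besides classical examples such as the volume of ideal simplices, this was done for the Euler class by {\sc M. Bucher} and {\sc N. Monod} \cite{BUM}, and for the Borel class of degree 3 by {\sc M. Bucher}, {\sc M. Burger} and {\sc A. Iozzi} \cite{BBI}.
\item Null sets can carry an obstruction. On the projective space of $\R^m$, with $m\geq 4$ even, the $\bL^\infty$ Euler cocycle has no strict version \cite{BUM}.
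\item Using equivariant liftings, {\sc N. Monod} \cite{MON15} proved that every class is represented, isometrically, by a strict {\it Lebesgue measurable} cocycle on $G/P$. Its values on a null set are given by ultralimits, and nothing guarantees their measurability with respect to a singular measure. He observes in \cite[\S1.4]{MON15} that the known explicit cocycles are Borel, but that equivariant Borel liftings do not exist.
\item {\sc M. Bucher} and {\sc A. Savini} \cite{BUS} obtain representatives that are continuous on a set of generic tuples. This leaves out the degenerate tuples.
\end{enumerate}
Our main result, \ref{furstenberg}, solves the problem.

\begin{Theorem*}
Let $G$ be a connected semisimple Lie group with finite center, or a finite product of connected reductive groups over local fields, and let $P$ be a minimal parabolic subgroup.
For every $n\geq 0$ the following hold.
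\begin{enumerate}
\item The map $\kappa : \HB^n(G,G/P) \to \Hcb^n(G)$ is an isomorphism;
\item Every cocycle in $\bL^\infty((G/P)^{n+1})^G$ agrees almost everywhere with a strict Borel cocycle.
\end{enumerate}
The same is true with coefficients in the dual of any separable continuous Banach $G$-module.
\end{Theorem*}

In particular a single function represents the pull-backs of a given class along all boundary maps, \ref{formula}.

Let us describe the proof.
Starting from a cocycle on $G^{n+1}$, one would like to send all its variables to the boundary by means of an invariant mean on $P$.
This is where measurability is lost.
Instead we trade the variables in $G$ for variables in $X$ one at a time, in a double complex.
Each step asks for a primitive, depending on a tuple $y\in X^k$ and fixed by the stabilizer of $y$.
The admissible primitives form a nonempty compact set.
We need not choose among them in a linear way, so a Borel selection theorem is enough.
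Only two properties of $X$ are used, \ref{main}: stabilizers are amenable, and the orbits in each power $X^k$ admit a Borel transversal.

Item (2) of the list above shows that amenability matters.
One might hope that it suffices, as it does for $\bL^\infty$ cochains.
It does not, \ref{hyperbolic}.

\begin{Theorem*}
If $\Gamma$ is a non elementary hyperbolic group then $\kappa : \HB^2(\Gamma,\partial\Gamma)\to \Hb^2(\Gamma)$ is not surjective.
\end{Theorem*}

Thus in rank one the first theorem holds for $G$ and fails for its cocompact lattices, acting on the same boundary.

The usual way to prove that a complex computes bounded cohomology is to check that its terms are relatively injective modules.
Given a topologically amenable action on a space $X$ with a quasi-invariant measure, {\sc N. Monod} asks in \cite[\S5(c)]{MON15} whether the module $\calL^\infty(X)$ of bounded measurable functions, with the supremum norm, is relatively injective.
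We show that this requires gluing means attached to the individual points of $X$, and we obtain the following, \ref{affine} and \ref{undecidable}.

\begin{Theorem*}
For the affine group of $\R$ with the discrete topology, the module $\calL^\infty(\R)$ is not relatively injective.
For $\Z$ acting on the circle $X$ by an irrational rotation, or for $\mathrm{PSL}_2(\Z)$ acting on the real projective line $X$, the relative injectivity of $\calL^\infty(X)$ is undecidable in $\mathsf{ZFC}$.
\end{Theorem*}

All results prior to Section \ref{sec.inj} are proved in $\mathsf{ZFC}$.

\section{Preliminaries}

\begin{Empty}
\label{AK}
We will use the Arsenin--Kunugui Theorem \cite[18.18]{KEC} several times.
{\it Let $Y$ be a standard Borel space, $Z$ a Polish space, and $R\subset Y\times Z$ a Borel set all of whose sections $R_y$ are $\sigma$-compact. Then the projection of $R$ on $Y$ is Borel, and $R$ contains the graph of a Borel map defined on that projection.}
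\end{Empty}

\begin{Empty}
\label{smooth}
Until Section \ref{sec.inj}, $G$ is a locally compact second countable group with a left Haar measure $ds$.
We fix a continuous, compactly supported $\varphi : G\to[0,\infty)$ of integral 1.
A {\bf Borel $G$-space} is a nonempty standard Borel space $Y$ with a Borel action of $G$.
Its stabilizers $G_y$ are closed \cite[9.17]{KEC}.
We call $Y$ {\bf smooth} if some Borel set, called a transversal, meets each orbit exactly once.

{\it A continuous action on a Polish space with locally closed orbits is smooth.}
Indeed two orbits that meet the same basic open sets are both open and dense in their common closure, hence equal.
Countably many invariant open sets therefore separate the orbits, and for Polish group actions this implies the existence of a Borel transversal \cite{BUR}.
\end{Empty}

\begin{Empty}
A {\bf coefficient module} $E$ is the dual of a separable Banach space $E_\flat$ on which $G$ acts continuously by linear isometries.
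Closed balls of $E$ are given the weak* topology.
They are compact metrizable and $G$ acts on them in a jointly continuous way.

If $Y$ is a Borel $G$-space, $\calB(Y,E)^G$ denotes the space of bounded weak* Borel maps $f:Y\to E$ such that $f(gy)=gf(y)$ for all $g\in G$ and all $y\in Y$, with the supremum norm.
Given a Borel $G$-space $X$ we put
\begin{equation*}
(\delta f)(x_0,\ldots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^i f(x_0,\ldots,\widehat{x_i},\ldots,x_{n+1})
\end{equation*}
and we let $\HB^n(G,X;E)$ be the cohomology of the complex $(\calB(X^{n+1},E)^G,\delta)_{n\geq0}$.
Its cocycles are the {\bf strict Borel cocycles}.
We omit $E$ when it is the trivial module $\R$.
\end{Empty}

\begin{Empty}
\label{V}
For $p\geq 0$ let $V^p=\bL^\infty_{w*}(G^{p+1},E)$ be the space of classes of bounded weak* measurable maps.
It is a coefficient module with predual $\bL^1(G^{p+1},E_\flat)$, the action being $(av)(g_0,\ldots,g_p)=a\,v(a^{-1}g_0,\ldots,a^{-1}g_p)$.
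We also put $V^{-1}=E$.
The homogeneous coboundary $d:V^{p-1}\to V^p$ is equivariant and weak* continuous.
For $p=0$ it is the inclusion of constants, which is injective.
The complex $((V^p)^G,d)_{p\geq 0}$ computes $\Hcb^\bullet(G,E)$ together with its canonical seminorm \cite[\S7.5]{MON01}.

{\it If $p\geq0$, $w\in V^p$ and $dw=0$, then $w=dv$ for some $v\in V^{p-1}$ with $\|v\|\leq\|w\|$.}
One takes the weak* integral $v=\int_G\varphi(s)\,w(s,\cdot)\,ds$.
\end{Empty}

\begin{Empty}
\label{kappa}
Fix $o\in X$.
To $c\in\calB(X^{n+1},E)^G$ we associate the class $\kappa c\in (V^n)^G$ of the map $(g_0,\ldots,g_n)\mapsto c(g_0o,\ldots,g_no)$.
This is a chain map.
It induces the canonical map of \cite{BI}, still denoted $\kappa$ as in \eqref{eq.kappa}, which does not depend on $o$ (see also \ref{rX}).

The formula of \cite{BI} reads as follows.
{\it Let $\Gamma$ be a countable group and $\rho:\Gamma\to G$ a homomorphism. Let $\Omega$ be a standard $\Gamma$-space, amenable in the sense of Zimmer, so that $\bL^\infty(\Omega^{\bullet+1})^\Gamma$ computes $\Hb^\bullet(\Gamma)$. Let $\psi$ be a measurable, almost everywhere equivariant map from $\Omega$ to the probability measures on $X$. If $c$ is a real valued strict Borel cocycle then
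\begin{equation}
\label{eq.BI}
(\omega_0,\ldots,\omega_n)\mapsto \int_{X^{n+1}} c\; d\big(\psi(\omega_0)\otimes\cdots\otimes\psi(\omega_n)\big)
\end{equation}
represents $\rho^*\kappa[c]$.}
\end{Empty}

\section{Equivariant Borel Primitives}

Here we show that a certain double complex has exact rows and columns.
Comparing a group with its boundary through a double complex is a standard method, see \cite{MON01} and \cite{MON22}.
In those references the boundary variables are taken modulo null sets.
Lemma \ref{selection} allows us to keep all of them.

\begin{Lemma}
\label{selection}
Assume that
\begin{enumerate}
\item $Y$ is a smooth Borel $G$-space with amenable stabilizers;
\item $\Lambda:V\to W$ is an equivariant, weak* continuous linear map of coefficient modules, and $K=V\cap\{v:\|v\|\leq r\}$;
\item $f\in\calB(Y,W)^G$ and $f(y)\in\Lambda(K)$ for every $y\in Y$.
\end{enumerate}
Then there exists $F\in\calB(Y,V)^G$ such that $\|F\|\leq r$ and $\Lambda\circ F=f$.
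\end{Lemma}

\begin{proof}
Let $T$ be a Borel transversal.
The Borel set $\{(y,g):g^{-1}y\in T\}$ has nonempty closed sections, since these are cosets of stabilizers.
By \ref{AK} there is a Borel map $\gamma:Y\to G$ such that $t(y):=\gamma(y)^{-1}y\in T$ for all $y$.
The map $t$ is Borel and constant on orbits.

Define
\begin{equation*}
R=(T\times K)\cap\{(y,v):\Lambda v=f(y)\text{ and } gv=v\text{ for all }g\in G_y\}\,.
\end{equation*}
We check that $R$ is Borel.
The first condition can be tested on a countable dense subset of $W_\flat$.
The pairs that violate the second one form the projection of the Borel set
\begin{equation*}
(T\times K\times G)\cap\{(y,v,g):gy=y\text{ and }gv\neq v\}\,.
\end{equation*}
The section of this set at $(y,v)$ is open in $G_y$, hence $\sigma$-compact, and so the projection is Borel by \ref{AK}.

For $y\in T$ the set $K\cap\Lambda^{-1}\{f(y)\}$ is nonempty, compact and convex.
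It is invariant under $G_y$ because $f(y)$ is fixed by $G_y$.
As $G_y$ is amenable, it contains a fixed point.
Thus $R_y$ is nonempty and compact, and \ref{AK} provides a Borel map $\sigma:T\to K$ whose graph lies in $R$.

Put $F(y)=\gamma(y)\sigma(t(y))$.
This map is Borel, takes its values in $K$, and $\Lambda F(y)=\gamma(y)f(t(y))=f(y)$.
If $g\in G$ then $\gamma(gy)^{-1}g\gamma(y)$ fixes $t(y)$, hence also $\sigma(t(y))$.
Therefore $F(gy)=gF(y)$.
\end{proof}

\begin{Empty}[The double complex]
Let $X$ be a Borel $G$-space and let $X^0$ be a point.
For $p,q\geq-1$ we define
\begin{equation*}
D^{p,q}=\calB(X^{q+1},V^p)^G\,.
\end{equation*}
Thus $D^{-1,q}=\calB(X^{q+1},E)^G$ and $D^{p,-1}=(V^p)^G$.
Applying $d$ to the values of a map gives $d:D^{p,q}\to D^{p+1,q}$, which commutes with $\delta:D^{p,q}\to D^{p,q+1}$.
\end{Empty}

\begin{Proposition}
\label{rows}
Assume that $X$ has amenable stabilizers, that $p,q\geq0$, and that $X^{q+1}$ is smooth.
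If $f\in D^{p,q}$ and $df=0$, then $f=dF$ for some $F\in D^{p-1,q}$ with $\|F\|\leq\|f\|$.
\end{Proposition}

\begin{proof}
The stabilizers in $X^{q+1}$ are closed subgroups of amenable groups, hence amenable.
In view of \ref{V} we may apply \ref{selection} with $\Lambda=d$ and $r=\|f\|$.
\end{proof}

\begin{Proposition}
\label{columns}
Let $X$ be any Borel $G$-space and $p\geq0$.
There are linear maps $h:D^{p,q}\to D^{p,q-1}$, $q\geq0$, such that $h\delta+\delta h=\id$ on $D^{p,q}$ for $q\geq0$, and $h\delta=\id$ on $D^{p,-1}$.
\end{Proposition}

\begin{proof}
For $s\in G$ put $\varphi_s(g_0,\ldots,g_p)=\varphi(g_0^{-1}s)$, so that $\int_G\varphi_s\,ds=1$ pointwise.
Let $u\in\bL^1(G^{p+1},E_\flat)$.
The map $s\mapsto\varphi_su$ is norm continuous by dominated convergence, and Fubini's Theorem gives
\begin{equation}
\label{eq.partition}
\int_G\|\varphi_su\|_1\,ds=\|u\|_1 \quad\text{and}\quad \int_G\varphi_su\,ds=u\,.
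\end{equation}
Given $f\in D^{p,q}$ and $x\in X^q$, the formula
\begin{equation*}
\la (hf)(x),u\ra=\int_G\la f(so,x),\varphi_su\ra\,ds
\end{equation*}
therefore defines a member of $V^p$ of norm at most $\|f\|$.
The integrand is Borel in $(s,x)$, so that $hf$ is weak* Borel.

For $a\in G$ one has $a(\varphi_su)=\varphi_{as}\,(au)$.
Replacing $s$ with $as$ in the integral we obtain
\begin{equation*}
\la (hf)(ax),au\ra=\int_G\la f(aso,ax),a(\varphi_su)\ra\,ds=\la (hf)(x),u\ra\,.
\end{equation*}
Hence $hf$ is equivariant.
Finally, we pair the identity
\begin{equation*}
(\delta f)(so,x_0,\ldots,x_q)=f(x_0,\ldots,x_q)-\sum_{i=0}^q(-1)^if(so,x_0,\ldots,\widehat{x_i},\ldots,x_q)
\end{equation*}
with $\varphi_su$ and integrate in $s$.
By \eqref{eq.partition} this yields $h\delta f=f-\delta hf$.
When $q=-1$ the sum is empty and we get $h\delta f=f$.
\end{proof}

\section{The Borel Complex Computes Bounded Cohomology}

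\begin{Empty}[The total complex]
For $n\geq0$ let $\Tot^n$ consist of the families $f=(f_{-1},f_0,\ldots,f_n)$ with $f_p\in D^{p,n-1-p}$.
Each $f_p$ has $p+1$ variables in $G$ and $n-p$ variables in $X$.
With the convention $f_{-2}=f_{n+1}=0$ we define
\begin{equation*}
(\partial f)_p=df_{p-1}+(-1)^{p+1}\delta f_p\,,\qquad p=-1,\ldots,n+1\,.
\end{equation*}
Then $\partial\partial=0$.
The formulas $r_X(f)=f_{-1}$ and $r_G(f)=f_n$ define surjective chain maps onto $\calB(X^{\bullet+1},E)^G$ and $(V^\bullet)^G$ respectively.

Given $c\in\calB(X^{n+1},E)^G$ and $x\in X^{n-p}$, let $(Jc)_p(x)\in V^p$ be the class of
\begin{equation*}
(g_0,\ldots,g_p)\mapsto c(g_0o,\ldots,g_po,x)\,.
\end{equation*}
The map $(Jc)_p$ is bounded and equivariant, and it is weak* Borel by Fubini's Theorem.
Splitting the alternating sum $\delta c$ after its first $p+1$ terms shows that $J\delta=\partial J$.
Moreover
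\begin{equation}
\label{eq.J}
r_X\circ J=\id\quad\text{and}\quad r_G\circ J=\kappa\,.
\end{equation}
\end{Empty}

\begin{Lemma}
\label{rX}
For every Borel $G$-space $X$, the maps $r_X$ and $J$ induce mutually inverse isomorphisms in cohomology.
In particular the map induced by $\kappa$ is independent of $o$.
\end{Lemma}

\begin{proof}
By \eqref{eq.J} and the long exact sequence it suffices to show that $\ker r_X$ is acyclic.
Let $f\in\Tot^n$ be a nonzero cocycle with $f_{-1}=0$, and let $p\geq0$ be the least index such that $f_p\neq0$.
Then $\delta f_p=0$.
Since $\delta$ is injective on $D^{n,-1}$ by \ref{columns}, we have $p<n$, and $f_p=\delta hf_p$.
The element $(-1)^{p+1}hf_p$ belongs to $\Tot^{n-1}\cap\ker r_X$.
After subtracting its coboundary from $f$, all components of index at most $p$ vanish.
Finitely many such steps reduce $f$ to zero.
\end{proof}

\begin{Theorem}
\label{main}
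Assume that
\begin{enumerate}
\item $G$ is locally compact second countable and $E$ is a coefficient module;
\item $X$ is a Borel $G$-space with amenable stabilizers;
\item $X^k$ is smooth for every $k\geq1$.
\end{enumerate}
Then $\kappa:\HB^n(G,X;E)\to\Hcb^n(G,E)$ is an isomorphism for every $n\geq0$.
Furthermore, for each cocycle $a\in(V^n)^G$ there exists a strict Borel cocycle $c$ such that $\kappa[c]=[a]$ and $\|c\|\leq(n+1)!\,\|a\|$.
\end{Theorem}

\begin{proof}
In view of \eqref{eq.J} and \ref{rX}, the first conclusion holds as soon as $\ker r_G$ is acyclic.
Let $f\in\Tot^n$ be a nonzero cocycle with $f_n=0$, and let $p$ be the largest index such that $f_p\neq0$.
Then $df_p=0$ and $q:=n-1-p\geq0$.
Also $p\geq0$, because $d$ is injective on $V^{-1}$.
By \ref{rows} there is $F\in D^{p-1,q}$ with $dF=f_p$.
It belongs to $\Tot^{n-1}\cap\ker r_G$, and the components of $f-\partial F$ of index at least $p$ vanish.
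Finitely many such steps reduce $f$ to zero.

We turn to the estimate.
Put $f_n=a$.
For $p=n,n-1,\ldots,0$ we use \ref{rows} to choose $f_{p-1}\in D^{p-1,n-p}$ such that
\begin{equation*}
df_{p-1}=(-1)^p\delta f_p\quad\text{and}\quad\|f_{p-1}\|\leq\|\delta f_p\|\leq(n-p+1)\|f_p\|\,.
\end{equation*}
This is possible because $d\delta f_n=\delta da=0$, and $d\delta f_p=\pm\delta\delta f_{p+1}=0$ if $p<n$.
The same computation gives $d\delta f_{-1}=0$, whence $\delta f_{-1}=0$.
Thus $\partial f=0$, and $c=f_{-1}$ is a strict Borel cocycle of norm at most $(n+1)!\,\|a\|$.
By \ref{rX} the cocycles $Jc$ and $f$ are cohomologous.
Applying $r_G$ we find that $\kappa[c]=[a]$.
\end{proof}

\section{Furstenberg Boundaries}

We now pass from cohomology classes to individual cocycles, and we check the hypotheses of \ref{main} for algebraic actions.
The first paragraph of the next proof is classical, see \cite[Appendix B]{ZIM}.

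\begin{Proposition}
\label{version}
Let $P\subset G$ be a closed amenable subgroup such that every power of $X=G/P$ is smooth, and give $X$ its invariant measure class.
Every cocycle $\omega\in\bL^\infty_{w*}(X^{n+1},E)^G$ is the class of a strict Borel cocycle.
If $\omega$ is alternating, the latter can be chosen alternating.
\end{Proposition}

\begin{proof}
Let $\pi:\calB(X^k,E)^G\to\bL^\infty_{w*}(X^k,E)^G$ send a map to its class.
We first show that $\pi$ is onto.
Let $b_0$ be a bounded weak* Borel representative of an invariant class, and put $b_1(y)=\int_G\varphi(g)\,g^{-1}b_0(gy)\,dg$.
Let $Y_0$ consist of those $y\in X^k$ such that $g^{-1}b_0(gy)=b_1(y)$ for almost every $g$.
By Fubini's Theorem $Y_0$ is Borel and conull, and $b_1=b_0$ almost everywhere.
If $y\in Y_0$ and $a\in G$ then $g^{-1}b_0(gay)=ab_1(y)$ for almost every $g$, so that $ay\in Y_0$ and $b_1(ay)=ab_1(y)$.
Hence $\ind_{Y_0}b_1$ is an everywhere equivariant representative.

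Take $o=P$.
Then $\kappa=\iota\circ\pi$, where $\iota$ is composition with the projection $G\to G/P$.
Since $P$ is amenable, $\iota$ induces an isomorphism in cohomology, \cite[Theorem 2]{BM} or \cite[\S7.5]{MON01}.
By \ref{main} so does $\pi$.
Consequently $\omega=\pi c+\delta\beta$ for some strict Borel cocycle $c$ and some invariant class $\beta$, the last term being absent if $n=0$.
Writing $\beta=\pi b$, we see that $c+\delta b$ is the required cocycle.
The last assertion follows by antisymmetrization, which commutes with $\delta$ and $\pi$.
\end{proof}

\begin{Theorem}
\label{furstenberg}
Assume that one of the following holds.
\begin{enumerate}
\item $G=\prod_{i=1}^m\mathbf{G}_i(k_i)$ and $P=\prod_{i=1}^m\mathbf{P}_i(k_i)$, where $k_i$ is a local field, $\mathbf{G}_i$ is a connected reductive $k_i$-group, and $\mathbf{P}_i$ is a minimal parabolic $k_i$-subgroup;
\item $G$ is a connected semisimple Lie group with finite center and $P$ is a minimal parabolic subgroup.
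\end{enumerate}
Then the conclusions of \ref{main} and \ref{version} hold for $X=G/P$, in every degree and for every coefficient module.
\end{Theorem}

\begin{proof}
In both cases $P$ has a closed, solvable, cocompact normal subgroup, so it is amenable.
By \ref{smooth} it remains to see that the orbits in each power of $X$ are locally closed.

When an algebraic group $\mathbf{G}$ acts on a variety, all being defined over a local field $k$, the orbits of $\mathbf{G}(k)$ in the set of $k$-points are locally closed.
See \cite{BS} or \cite[3.1.3]{ZIM} in characteristic zero, and \cite[\S6 and Appendix]{BZ} for non archimedean fields of any characteristic.
Since $\mathbf{G}(k)/\mathbf{P}(k)=(\mathbf{G}/\mathbf{P})(k)$ for parabolic $\mathbf{P}$, this settles (1) when $m=1$.
For general $m$ each orbit is a product of such orbits.

In case (2), $X$ is the set of real points of a flag variety of the adjoint algebraic group $\mathbf{G}$, and $G$ acts through the identity component of $\mathbf{G}(\R)$.
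The orbits of this open subgroup are relatively open in those of $\mathbf{G}(\R)$, hence locally closed.
\end{proof}

\begin{Corollary}
\label{formula}
Let $G$ and $X=G/P$ be as in \ref{furstenberg} and let $\alpha\in\Hcb^n(G)$.
There exists a strict Borel cocycle $c$ such that, for all $\Gamma$, $\rho$, $\Omega$ and $\psi$ as in \ref{kappa}, the function \eqref{eq.BI} represents $\rho^*\alpha$.
\end{Corollary}

\begin{proof}
Choose $c$ with $\kappa[c]=\alpha$ and apply \ref{kappa}.
\end{proof}

\section{A Hyperbolic Example}

A {\bf quasimorphism} on a group or a monoid is a real function $\chi$ whose {\bf defect} $\sup|\chi(gh)-\chi(g)-\chi(h)|$ is finite.
Once a suitable measure is fixed, quasimorphisms are known to be described by measurable data at infinity, see \cite{BH} and \cite{CCCR}.
We construct one for which no Borel description is valid at all points.
The obstruction comes from Baire category.

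\begin{Empty}
If $A$ is a set, $A^*$ denotes the monoid of finite words in the alphabet $A$, and $\emptyset$ is the empty word.
A {\bf factor} of a word is a block of consecutive letters.
In particular $\N^*$ is the monoid of words in the alphabet $\N=\{0,1,2,\ldots\}$.
It acts on the Baire space $\N^\N$ by concatenation, and $x\mapsto wx$ is a homeomorphism onto the basic open set $[w]$ of sequences that begin with $w$.
\end{Empty}

\begin{Lemma}
\label{extension}
Let $M\subset A^*$ contain all letters and all factors of its members.
Let $\chi:M\to\R$ satisfy $\chi(\emptyset)=0$ and $|\chi(vw)-\chi(v)-\chi(w)|\leq1$ whenever $vw\in M$.
Then $\chi$ extends to a quasimorphism on $A^*$ of defect at most 1.
\end{Lemma}

\begin{proof}
We proceed by induction on the length of a word $z$.
If $z\in M$ there is nothing to do.
Otherwise consider the numbers $\chi(v)+\chi(w)$, where $z=vw$ and $v,w\neq\emptyset$.
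Two of them can be written $\chi(v_1)+\chi(v_2v_3)$ and $\chi(v_1v_2)+\chi(v_3)$, and both are within 1 of $\chi(v_1)+\chi(v_2)+\chi(v_3)$.
These numbers therefore lie in an interval of length 2.
Let $\chi(z)$ be its midpoint.
\end{proof}

\begin{Lemma}
\label{wild}
There exists a quasimorphism $\chi$ on $\N^*$, of defect at most 1 and vanishing on $\emptyset$ and on all letters, with the following property.
For all words $u\neq\emptyset$ and $m$, and each $\eta\in\{-1,1\}$, there is a word $w\neq\emptyset$ beginning with $m$ such that
\begin{equation}
\label{eq.wild}
2\chi(u)+\chi(w)-\chi(uwu)=\eta\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $A_j=\{0,\ldots,j-1\}$.
List all triples $(u,m,\eta)$, with repetitions allowed, in such a way that the words of the $j$th triple belong to $A_j^*$, $j\geq1$.
Put $\chi=0$ on $A_1^*$.
Suppose $\chi$ is defined on $A_j^*$ and let $(u,m,\eta)$ be the $j$th triple.
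We define a function $L$ on the final segments of $um$ by
\begin{equation*}
L(u'm)=\chi(u')\,,\qquad L(m)=\eta\,,\qquad L(m'')=-\chi(m')\,,
\end{equation*}
where $u'$ is a nonempty final segment of $u$, and $m=m'm''$ with $m'\neq\emptyset$.
We claim that
\begin{equation}
\label{eq.L}
|L(v_1v_2)-\chi(v_1)-L(v_2)|\leq1
\end{equation}
whenever $v_1v_2$ is a final segment of $um$.
We may assume $v_1\neq\emptyset$.
If $v_2=m$ or $v_1v_2=m$, the left hand side equals $|\eta|$.
In the three remaining cases it is the absolute value of
\begin{align*}
&\chi(v_1u')-\chi(v_1)-\chi(u') &&\text{if } v_2=u'm\,,\\
&\chi(u')-\chi(u'm')+\chi(m') &&\text{if } v_1=u'm'\text{ and } m=m'v_2\,,\\
&-\chi(m')-\chi(v_1)+\chi(m'v_1) &&\text{if } m=m'v_1v_2\,,
\end{align*}
and the claim follows.

A factor of $umju$ that contains the new letter $j$ is of the form $vjv'$, with $v$ a final segment of $um$ and $v'$ an initial segment of $u$.
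We put
\begin{equation*}
\chi(vjv')=L(v)-L(\emptyset)+\chi(v')\,.
\end{equation*}
In particular $\chi(j)=0$.
Cutting $vjv'$ to the left of $j$ produces an error at most 1 by \eqref{eq.L}.
Cutting it to the right of $j$ does so by the bound on the defect in $A_j^*$.
Thus \ref{extension} applies to the union of $A_j^*$ and the factors of $umju$, and extends $\chi$ to $A_{j+1}^*$.
With $w=mj$ the left hand side of \eqref{eq.wild} is $\chi(u)+L(m)-L(um)=\eta$.
\end{proof}

\begin{Proposition}
\label{baire}
Let $\chi$ be as in \ref{wild}.
There is no function $S:\N^*\times\N^\N\to\R$ such that
\begin{enumerate}
\item $S(w,\cdot)$ is Borel for every $w$;
\item $S(vw,x)=S(v,wx)+S(w,x)$ for all $v$, $w$, $x$;
\item $\varepsilon(w,x):=S(w,x)-\chi(w)$ is bounded.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose $S$ exists.
Let $e(w)$ be the least $t\geq0$ such that $|\varepsilon(w,\cdot)|\leq t$ on a comeager set, and let $e=\sup_{w\neq\emptyset}e(w)<\infty$.
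Choose $u\neq\emptyset$ with $e(u)>e-\frac14$.
For some sign $\eta$ the Borel set $\{x:\eta\,\varepsilon(u,x)>e-\frac14\}$ is not meager, hence it is comeager in some $[m]$.
Associate $w$ with $(u,m,\eta)$ as in \ref{wild}.
By (2) and \eqref{eq.wild},
\begin{equation*}
\eta\,\varepsilon(uwu,x)=\eta\,\varepsilon(u,wux)+\eta\,\varepsilon(w,ux)+\eta\,\varepsilon(u,x)+1\,.
\end{equation*}
The maps $x\mapsto ux$ and $x\mapsto wux$ are open embeddings, and the second one takes its values in $[m]$.
Hence, for comeager many $x\in[m]$, the first and third terms on the right exceed $e-\frac14$, the second is at least $-e$, and the left hand side is at most $e$.
This gives $e>e+\frac12$, a contradiction.
\end{proof}

\begin{Empty}[Transfer to the free group]
\label{free}
Let $F$ be the free group on $a,b$.
We regard $\N^*$ as a submonoid of $F$ by identifying the letter $k$ with $ab^k$.
The same substitution defines a continuous $\N^*$-equivariant map $\N^\N\to\partial F$.

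{\it The function $\chi$ of \ref{wild} extends to a quasimorphism on $F$.}
Each word of $\{a,b\}^*$ is uniquely of the form $b^rw$ with $w\in\N^*$, and we put $\chi(b^rw)=\chi(w)$.
The product of $b^rw$ and $b^{r'}w'$ has the same $\N^*$ part as $ww'$, except that the last letter of $w$ may change.
As $\chi$ vanishes on letters, the extension has defect at most 3 on $\{a,b\}^*$.
Next we split a reduced word $g\in F$ into maximal blocks of positive or of negative letters.
We let $\chi(g)$ be the sum of $\chi(z)$ over the positive blocks $z$ and of $-\chi(z^{-1})$ over the negative ones.
Then $\chi(g^{-1})=-\chi(g)$, and a product without cancellation produces an error at most 3.
Writing $g=g'z$ and $h=z^{-1}h'$ with $g'h'$ reduced, we see that the defect on $F$ is at most 9.
\end{Empty}

\begin{Theorem}
\label{hyperbolic}
Let $\Gamma$ be a non elementary hyperbolic group.
The map $\kappa:\HB^2(\Gamma,\partial\Gamma)\to\Hb^2(\Gamma)$ is not surjective.
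For every quasi-invariant probability measure on $\partial\Gamma$ there is a cocycle in $\bL^\infty((\partial\Gamma)^3)^\Gamma$ that is not the class of a strict Borel cocycle.
\end{Theorem}

\begin{proof}
According to \cite[Theorems 2.24 and 4.31]{DGO}, $\Gamma$ has a hyperbolically embedded, undistorted subgroup $F\times K$, with $F$ free of rank 2 and $K$ finite.
In particular there is a continuous $F$-equivariant map $\partial F\to\partial\Gamma$.
According to \cite{HO}, a quasimorphism on a hyperbolically embedded subgroup extends, up to a bounded error, to the whole group.
By \ref{free} we thus obtain a quasimorphism $\chi_\Gamma$ on $\Gamma$ such that $\chi_\Gamma-\chi$ is bounded on $\N^*$.
Let $\alpha\in\Hb^2(\Gamma)$ be the class of the coboundary of $(g_0,g_1)\mapsto\chi_\Gamma(g_0^{-1}g_1)$.

Suppose that $\alpha=\kappa[c]$.
There is then a function $Q$ on $\Gamma$, at bounded distance from $\chi_\Gamma$, such that
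\begin{equation*}
c(g_0o,g_1o,g_2o)=Q(g_1^{-1}g_2)-Q(g_0^{-1}g_2)+Q(g_0^{-1}g_1)\,.
\end{equation*}
Define $S(g,x)=Q(g)-c(o,go,gx)$ for $g\in\Gamma$ and $x\in\partial\Gamma$.
The identity $\delta c=0$ at the point $(o,go,gho,ghx)$, together with the invariance of $c$, reads
\begin{equation*}
c(o,ho,hx)-c(o,gho,ghx)+c(o,go,ghx)=Q(h)-Q(gh)+Q(g)\,.
\end{equation*}
In other words $S(gh,x)=S(g,hx)+S(h,x)$.
Restricting $g$ to $\N^*$ and composing with the map $\N^\N\to\partial F\to\partial\Gamma$, we contradict \ref{baire}.

The action on $\partial\Gamma$ is amenable for every quasi-invariant measure \cite{ADA}, so $\alpha$ is represented by an invariant $\bL^\infty$ cocycle.
If the latter were the class of a strict Borel cocycle $c$, then \eqref{eq.BI}, with $\rho=\id$ and $\psi(x)$ the Dirac mass at $x$, would give $\alpha=\kappa[c]$.
\end{proof}

\section{Relative Injectivity}
\label{sec.inj}

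In this Section we answer the question of \cite[\S5(c)]{MON15}.
The positive result \ref{CH} rests on medial limits, which may fail to exist according to {\sc P. Larson} \cite{LAR}.
For the negative result we must rule out more, namely means that vary with the point.
Three known devices enter the proof of \ref{nomeans}.
The groupwise density argument is modeled on that of {\sc A. Blass} and {\sc C. Laflamme} \cite{BL}.
The restriction to a non null set of least cardinal, on which a simultaneous choice becomes possible, is used by {\sc Th. De Pauw} \cite[8.3]{DEP}, who attributes it to {\sc D.H. Fremlin}.
The last step is the argument of {\sc W. Sierpi\'nski} \cite{SIE} for the non measurability of ultrafilters.

\begin{Empty}
\label{setting}
Let $G$ be a locally compact group, no longer assumed second countable.
It acts continuously on a locally compact space $X$ and preserves the null sets of a nonzero, complete Radon measure $\mu$.
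We let $\calL^\infty(X)$ be the Banach $G$-module of bounded $\mu$ measurable functions, with the supremum norm.

The action is {\bf topologically amenable} if there is a net of continuous functions $\lambda_i:G\times X\to[0,\infty)$ such that $\int_G\lambda_i(g,x)\,dg=1$ for all $x$, and
\begin{equation}
\label{eq.amenable}
\lim_i\int_G|\lambda_i(sg,sx)-\lambda_i(g,x)|\,dg=0
\end{equation}
uniformly for $(s,x)$ in compact sets.
Every action of an amenable group has this property.

A Banach $G$-module $V$ is {\bf relatively injective} \cite[\S4.1]{MON01} if the following holds.
Let $\iota:A\to B$ be a $G$-morphism of continuous Banach $G$-modules that has a linear left inverse $\sigma$ with $\|\sigma\|\leq1$, and let $\alpha:A\to V$ be a $G$-morphism.
Then there is a $G$-morphism $\beta:B\to V$ such that $\beta\circ\iota=\alpha$ and $\|\beta\|\leq\|\alpha\|$.
\end{Empty}

\begin{Empty}[Three cardinals]
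\label{cardinals}
We write $\nonN$ for the least cardinal of a set of reals that is not Lebesgue null, and $\mathfrak{u}$ for the least cardinal of a base of a non principal ultrafilter on $\N$.
A family $\calG$ of infinite subsets of $\N$ is {\bf groupwise dense} if
\begin{enumerate}
\item $Z'\in\calG$ whenever $Z\in\calG$, $Z'$ is infinite and $Z'\setminus Z$ is finite;
\item For every partition of $\N$ into finite intervals, some union of these belongs to $\calG$.
\end{enumerate}
The least number of groupwise dense families with empty intersection is denoted $\mathfrak{g}$.
In the Miller model $\mathfrak{u}=\nonN=\aleph_1$ and $\mathfrak{g}=\aleph_2$, see \cite[\S11.9]{BLA}.
\end{Empty}

\begin{Lemma}
\label{means}
Assume that $G$ is discrete and that $\calL^\infty(X)$ is relatively injective.
There are means $m_x$ on $G$, $x\in X$, such that
\begin{enumerate}
\item $m_{sx}(sA)=m_x(A)$ for all $s\in G$, $x\in X$ and $A\subset G$;
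\item For every family $(E_g)_{g\in G}$ of measurable sets, $x\mapsto m_x\{g:x\in E_g\}$ is measurable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B$ be the module of bounded functions $f$ on $G\times X$ such that each $f(g,\cdot)$ is measurable, with the diagonal action.
It contains $\calL^\infty(X)$ as the functions independent of $g$, and evaluation at the identity of $G$ is a left inverse of norm 1.
Hence there is an equivariant projection $\beta:B\to\calL^\infty(X)$ of norm 1.

For each $x$ the functional $f\mapsto\beta(f)(x)$ has norm 1 and takes the value 1 at the constant 1, so it is positive.
If $f(\cdot,x)=0$ then $|f|\leq\|f\|\ind_{X\setminus\{x\}}$, and the right hand side is fixed by $\beta$.
Thus $\beta(f)(x)=0$.
It follows that $\beta(f)(x)=m_x(f(\cdot,x))$, where $m_x$ is the restriction of our functional to the functions of $g$ alone.
Now (1) follows from the equivariance of $\beta$, and (2) from the measurability of $\beta(f)$ for $f(g,x)=\ind_{E_g}(x)$.
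\end{proof}

\begin{Theorem}
\label{affine}
Let $G$ be the group of maps $x\mapsto ax+b$, $a\neq0$, with the discrete topology, acting on $\R$ with Lebesgue measure.
This action is topologically amenable and $\calL^\infty(\R)$ is not relatively injective.
\end{Theorem}

\begin{proof}
The group is solvable, hence amenable.
Suppose that $(m_x)_{x\in\R}$ is as in \ref{means}.
Let $\ell:G\to\R$ be the homomorphism $\log|a|$.
It maps each stabilizer $G_x$ onto $\R$.
If $W$ is a proper $\Q$-linear subspace of $\R$, then $\ell^{-1}(W)$ has infinitely many disjoint translates under $G_x$.
By \ref{means}(1), $m_x(\ell^{-1}(W))=0$ for all $x$.

Abbreviate $\tau=\nonN$.
Every non null set has a non measurable subset, so there is a non measurable set $S=\{x_\xi:\xi<\tau\}$, enumerated without repetition.
Splitting a Hamel basis into $\tau$ nonempty pieces, we write $\R$ as the union of an increasing family $(W_\xi)_{\xi<\tau}$ of proper $\Q$-linear subspaces.
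Put $E_g=\{x_\xi:\ell(g)\notin W_\xi\}$.
This set has fewer than $\tau$ members, thus it is null.
The function in \ref{means}(2) equals 1 at each $x_\xi$ and vanishes outside $S$.
It is not measurable, a contradiction.
\end{proof}

\begin{Proposition}[$\mathsf{ZFC}+\mathsf{CH}$]
\label{CH}
If $G$ and $X$ are second countable and the action is topologically amenable, then $\calL^\infty(X)$ is relatively injective.
\end{Proposition}

\begin{proof}
By a theorem of {\sc G. Mokobodzki} \cite{MEY}, the Continuum Hypothesis provides a positive linear functional $M$ on $\ell^\infty$ that extends the limit and is universally measurable on $[-1,1]^\N$.
Since $G\times X$ is $\sigma$-compact, the net in \ref{setting} can be taken to be a sequence.
Given $\iota$, $\sigma$, $\alpha$ as in \ref{setting} and $b\in B$, define
\begin{equation*}
\beta_i(b)(x)=\int_G\alpha\big(g\,\sigma(g^{-1}b)\big)(x)\,\lambda_i(g,x)\,dg
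\quad\text{and}\quad
\beta(b)(x)=M\big((\beta_i(b)(x))_{i\in\N}\big)\,.
\end{equation*}
The integrand is continuous in $g$ and measurable in $x$, so each $\beta_i(b)$ is measurable.
So is $\beta(b)$, because $M$ is universally measurable and $\mu$ is complete and $\sigma$-finite.
Clearly $\beta$ is linear, $\|\beta\|\leq\|\alpha\|$ and $\beta\circ\iota=\alpha$.
Replacing $g$ with $sg$, we see that $\beta_i(sb)(sx)$ is given by the integral above with $\lambda_i(sg,sx)$ in place of $\lambda_i(g,x)$.
By \eqref{eq.amenable}, $\beta(sb)(sx)=\beta(b)(x)$.
\end{proof}

\begin{Proposition}[$\mathsf{ZFC}+\max\{\mathfrak{u},\nonN\}<\mathfrak{g}$]
\label{nomeans}
Let $\mu$ be an atomless probability measure on a standard Borel space $X$.
Let $m_x$, $x\in X$, be means on $\N$, almost all of which vanish on finite sets.
There are Borel sets $E_n$ such that $x\mapsto m_x\{n:x\in E_n\}$ is not $\mu$ measurable.
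\end{Proposition}

\begin{proof}
By the isomorphism theorem for measures \cite[17.41]{KEC} we may assume that $X$ is the power set of $\N$ with the coin tossing measure.
After a change on a null set we may also assume that every $m_x$ vanishes on finite sets.
Choose a non null $S\subset X$ of cardinal $\nonN$ that is stable under complementation and finite modifications.
By the zero-one law $S$ has outer measure 1.
Two measurable functions that agree on $S$ therefore agree almost everywhere.
Choose also a non principal ultrafilter $\calU$ with a base $\calU_0$ of cardinal $\mathfrak{u}$.

For an infinite $Z\subset\N$ let $h_Z(n)$ be the number of members of $Z$ less than $n$.
The fibers of $h_Z$ are finite intervals.
For $B\subset\N$ let $B^Z=h_Z^{-1}(h_Z(B))$ be the union of the fibers that meet $B$.
Given $x\in S$, $B\in\calU_0$ and an integer $r\geq2$, we claim that
\begin{equation*}
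\calG_{x,B,r}=\{Z\subset\N: Z\text{ is infinite and } m_x(B^Z)\geq1-1/r\}
\end{equation*}
is groupwise dense.
If $Z'\setminus Z$ is finite then all but finitely many fibers of $h_Z$ lie in fibers of $h_{Z'}$, so that $B^Z\setminus B^{Z'}$ is finite.
This gives \ref{cardinals}(1).
Next let $(I_k)_{k\in\N}$ be a partition into finite intervals.
After merging consecutive intervals we may assume that each $I_k$ meets $B$.
Grouping the $I_k$ according to the residue of $k$ modulo $r$ gives $r$ disjoint infinite sets, one of which, say $Z$, satisfies $m_x(Z)\leq1/r$.
The function $h_Z$ is constant on each $I_k$ disjoint from $Z$.
Hence $\N\setminus Z\subset B^Z$, and \ref{cardinals}(2) holds.

There are fewer than $\mathfrak{g}$ triples $(x,B,r)$, so some $Z$ belongs to all these families.
Put $h=h_Z$ and $\calV=\{A:h^{-1}(A)\in\calU\}$, a non principal ultrafilter.
If $A\in\calV$ then $h^{-1}(A)$ contains $B^Z$ for some $B\in\calU_0$.
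Applying this to $A$ or to its complement we find that
\begin{equation*}
m_x(h^{-1}(A))=\ind_{\calV}(A)\quad\text{for all } x\in S\text{ and all } A\subset\N\,.
\end{equation*}
Let $E_n=\{x:h(n)\in x\}$.
The function $\theta(x)=m_x\{n:x\in E_n\}=m_x(h^{-1}(x))$ agrees with $\ind_{\calV}$ on $S$.
Thus, for $x\in S$ and finite $a\subset\N$,
\begin{equation*}
\theta(x\triangle a)=\theta(x)\,,\qquad\theta(\N\setminus x)=1-\theta(x)\,,\qquad\theta(x)^2=\theta(x)\,.
\end{equation*}
If $\theta$ were measurable these identities would hold almost everywhere.
The first would make $\theta$ almost everywhere constant, the second would make this constant $1/2$, and the third would fail.
\end{proof}

\begin{Theorem}
\label{undecidable}
In the setting of \ref{setting} assume that
\begin{enumerate}
\item $G$ is countable and discrete, and $X$ is second countable;
\item The action is topologically amenable;
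\item $\mu$ is atomless and ergodic.
\end{enumerate}
Then $\calL^\infty(X)$ is relatively injective if $\mathsf{CH}$ holds, and is not relatively injective if $\max\{\mathfrak{u},\nonN\}<\mathfrak{g}$.
In particular its relative injectivity is undecidable in $\mathsf{ZFC}$ for an irrational rotation of the circle, and for $\mathrm{PSL}_2(\Z)$ acting on the real projective line.
\end{Theorem}

\begin{proof}
The first assertion is a case of \ref{CH}.
For the second we replace $\mu$ with an equivalent probability measure and suppose that $(m_x)_{x\in X}$ is as in \ref{means}.
It suffices to show that almost every $m_x$ vanishes on finite sets, for then $G$ is infinite and \ref{nomeans} contradicts \ref{means}(2).

The function $p_x(g)=m_x\{g\}$ is summable in $g$ and measurable in $x$.
Let $W$ be the set of $x$ such that $p_x$ is nonzero and attains its maximum at the identity.
By \ref{means}(1), $sx\in W$ if and only if $p_x$ is nonzero and attains its maximum at $s^{-1}$.
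Hence $W$ meets each orbit in a finite set, and its translates cover $\{x:p_x\neq0\}$.
Suppose $W$ contains a non null Borel set $W'$.
Fix a Borel linear order on $X$ and keep the least point of $W'$ in each orbit that meets $W'$.
The resulting Borel set is not null, since its translates cover $W'$, and it meets each orbit at most once.
As $\mu$ is atomless, it splits into two non null Borel sets.
Their saturations are disjoint, which contradicts ergodicity.
So $W$ is null and $p_x=0$ almost everywhere.

Both examples are ergodic for Lebesgue measure.
The first is topologically amenable because $\Z$ is amenable.
The second is, because it is the action of a closed subgroup of $\mathrm{PSL}_2(\R)$ on the quotient by a closed amenable subgroup.
\end{proof}

\section{Concluding Remarks and Open Questions}

\begin{Empty}
The map $\kappa$ does not increase seminorms, and by \ref{main} its inverse multiplies them by at most $(n+1)!$.
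We have not proved that it is an isometry.
This does not affect the inequality $\|\rho^*\alpha\|\leq\|\alpha\|$ for the class represented in \ref{formula}, which holds by functoriality.
It does matter when one studies cases of equality pointwise.
\begin{enumerate}
\item[(Q1)] {\it Is $\kappa$ isometric in the setting of \ref{furstenberg}?}
\end{enumerate}
\end{Empty}

\begin{Empty}
According to \cite{MON22}, every continuous cohomology class of a semisimple Lie group, bounded or not, is represented by an almost everywhere defined measurable cocycle on $G/P$.
Our proof of \ref{selection} relies on compactness, hence on boundedness.
\begin{enumerate}
\item[(Q2)] {\it Which unbounded invariant measurable cocycles on $G/P$ agree almost everywhere with an invariant Borel function that satisfies the cocycle identity at every point?}
\end{enumerate}
\end{Empty}

\begin{Empty}
The Continuum Hypothesis enters \ref{CH} only through the functional $M$.
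\begin{enumerate}
\item[(Q3)] {\it If $\calL^\infty(X)$ is relatively injective for an irrational rotation, must a medial limit exist?}
\end{enumerate}
\end{Empty}

\end{document}
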